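\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\tOh}{\widetilde{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\alfa}{{\widetilde{\alpha}}}
\newcommand{\subw}{\operatorname{subw}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\Top}{\operatorname{top}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tup}[1]{\mathbf{#1}}

\title{Enumerating Projected Trees in Sorted Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Ranked enumeration asks for the distinct answers to a conjunctive query in order of increasing weight. For acyclic queries without projections, logarithmic delay is possible after linear preprocessing. With projections, the known algorithms for a query with $k$ variables on a database of size $m$ need essentially linear delay or preprocessing time $m^{\Omega(k)}$, even for stars. Bringmann, Fischer and Wang recently removed this obstacle for enumeration in arbitrary order. We remove it for ranked enumeration.

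Our first result allows arbitrary real weights and ranks each answer by its lightest witness. For every $\eps>0$ we enumerate any projected tree with delay $O(m^\eps)$ after preprocessing time $m^{O(1/\eps^2)}$, where the exponents do not depend on the tree. Our second result applies when the weight is a sum over the output variables. In this case the delay is polylogarithmic after preprocessing time $\tOh(m^{20.42})$.

Both algorithms are deterministic and extend to all queries of bounded submodular width. The first one also enumerates the best distinct words of an ambiguous weighted automaton or context-free grammar.
\end{abstract}

\section{Introduction}

A query can have far more answers than anyone will read, so one often wants the best answers first. This task is known as \emph{ranked enumeration} in database theory~\cite{KS06,TAGRY20,DK21,DHK22} and as the \emph{$t$-best} problem in optimization~\cite{Lawler72}. It is well understood when every answer is produced exactly once, for instance by an acyclic join. It becomes much harder when an answer has many witnesses and must be reported only once. This happens as soon as a query projects away some of its variables.

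We use the graph formulation of Bringmann, Fischer and Wang~\cite{BFW26}. Fix a pattern (hyper)graph $H$ on nodes $[k]=\{1,\dots,k\}$ and a set $I\subseteq[k]$ of \emph{output nodes}. The input is a host (hyper)graph $G$ with vertex parts $V_1,\dots,V_k$. We write $m$ for its total number of vertices and edges. A \emph{copy} of $H$ is a tuple $\tup v\in\prod_i V_i$ such that $\tup v_e=(v_i)_{i\in e}$ is an edge of $G$ for every edge $e$ of $H$. A \emph{solution} is the projection $\tup v_I$ of a copy. In addition, we are given real weight functions $w_i$ and $w_e$ for the nodes and edges of $H$. The weight of a solution $\tup x$ is that of its lightest witness:
\[
w(\tup x)=\min_{\text{copies }\tup v\text{ with }\tup v_I=\tup x}\Big(\sum_{i\in[k]}w_i(v_i)+\sum_{e\in E(H)}w_e(\tup v_e)\Big).
\]
\emph{Ranked $(H,I)$-Enumeration} is the problem of printing every solution once, together with its weight, in order of non-decreasing weight. We measure the time before the first solution (preprocessing time) and the time between consecutive solutions (delay).

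We speak of \emph{output weights} if only the functions $w_i$ with $i\in I$ are non-zero. This case models an SQL query \texttt{SELECT DISTINCT \dots\ ORDER BY} that sorts by a sum of the selected columns. General weights model a \texttt{GROUP BY} query that sorts by a \texttt{MIN} aggregate.

We prove two main results. In both, the exponent of the preprocessing time is independent of the size of the pattern.
\begin{enumerate}
\item For general weights, every projected tree has ranked enumeration with delay $O(m^\eps)$, for any $\eps>0$.
\item For output weights, the delay is polylogarithmic.
\end{enumerate}

\subsection{Ranked Enumeration of Projected Trees}

\begin{theorem}\label{thm:general}
There is an absolute constant $C$ such that for every $\eps\in(0,1]$, every tree $H$ and every $I$, Ranked $(H,I)$-Enumeration has a deterministic algorithm with preprocessing time $O(m^{C/\eps^2})$ and delay $O(m^\eps)$.
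\end{theorem}

\begin{theorem}\label{thm:output}
For every tree $H$ and every $I$, Ranked $(H,I)$-Enumeration with output weights has a deterministic algorithm with preprocessing time $\tOh(m^{20.42})$ and delay $\tOh(1)$.
\end{theorem}

In both theorems the hidden factors are polynomial in $k$. The algorithms only add, subtract and compare weights.

\subsubsection{Comparison with Prior Work}

\paragraph{Ranked enumeration.}
Trees without projections can be enumerated in ranked order with logarithmic delay after linear preprocessing~\cite{TAGRY20,DK21}. With arbitrary projections, polynomial delay goes back to Kimelfeld and Sagiv~\cite{KS06}. For output weights, Deep, Hu and Koutris~\cite{DHK22} obtained delay $\tOh(m)$ after linear preprocessing. They also studied the \emph{projected $\ell$-star}, whose $\ell$ leaves are the output nodes. There they gave a tradeoff with delay $\tOh(m^{1-\delta})$ and preprocessing time $O(m^{1+(\ell-1)\delta})$. In that tradeoff even delay $m^{0.99}$ costs preprocessing time $m^{\Omega(k)}$. Theorem~\ref{thm:output} reaches polylogarithmic delay with a fixed exponent.

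\paragraph{Unordered enumeration.}
The closest earlier work is~\cite{BFW26}, which enumerates unweighted projected trees with polylogarithmic delay after preprocessing time $\tOh(n^{17.42})$ on $n$-vertex hosts. We build on its central idea, which is to cut the pattern so that the solutions become entries of thin matrix products. Two obstacles prevent a direct application. First, ranked enumeration must find the $t$ lightest solutions in time close to $t$, even if there are $m^{\Omega(k)}$ heavier ones. Second, the algorithm of~\cite{BFW26} multiplies integer matrices. This shows whether a witness exists, but not which witness is lightest.

\paragraph{Aggregation.}
Computing the weights of all $t$ solutions, in any order, is a join-aggregate query over the $(\min,+)$ semiring. Hu~\cite{Hu25} gave matching upper and lower bounds for such queries in the semiring model. For the projected $\ell$-star the bound is $m\,t^{1-1/\ell}+t$. If $t=m^c$ and $\ell\gg c$, this is almost $m$ operations per solution. Theorem~\ref{thm:general} needs only $m^\eps$ operations per solution once $c\ge C/\eps^2$. It avoids the lower bound by comparing differences of weights.

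\paragraph{The barrier at linear delay.}
Until recently there was good reason to expect Theorem~\ref{thm:general} to be false, for all algorithms.

\begin{proposition}\label{prp:clique}
Suppose that for some $c\ge1$ and $\delta\in(0,1]$, every projected star has ranked enumeration with preprocessing time $O(m^c)$ and delay $O(m^{1-\delta})$. Then for some $k$, the minimum weight of a $k$-clique in an edge-weighted $n$-vertex graph can be computed in time $O(n^{k-1})$.
\end{proposition}

The conclusion contradicts the Min-Weight $k$-Clique Hypothesis. That hypothesis fell with the truly subcubic algorithm for all-pairs shortest paths of Alman and Vassilevska Williams~\cite{AV26}. Their discovery is that selected entries of a thin matrix product can be computed much faster than the whole product can be written down; see also~\cite{KL26,DS26}. We use a variant of their result as a tool. We need a saving that is much larger than the time spent per entry, and we give a complete proof for this range of parameters.

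\subsubsection{Discussion of Drawbacks}

\paragraph{Delay for general weights.}
Theorem~\ref{thm:general} falls short of the polylogarithmic delay that is possible without weights. The only source of the factor $m^\eps$ is the query time in Theorem~\ref{thm:integer}. We do not know whether it can be avoided.

\paragraph{Exponents and memory.}
The preprocessing exponents are large, and we have not optimized them. The memory grows with the number of solutions printed.

\subsection{Generalizations to Hypergraphs and Grammars}

Both theorems extend to arbitrary patterns, with the exponent governed by the submodular width $\subw(H)$~\cite{Marx13}. We assume that every node of $H$ lies in an edge.

\begin{theorem}\label{thm:hyper}
For every hypergraph $H$, every $I$ and every $\eps\in(0,1]$, Ranked $(H,I)$-Enumeration can be solved with preprocessing time $m^{O(\subw(H)^3/\eps^2)}$ and delay $O(m^\eps)$. For output weights it can be solved with preprocessing time $\tOh(m^{20.42\subw(H)})$ and delay $\tOh(1)$. The same bounds hold for the uncolored problem, where $G$ is not partitioned and a copy consists of $k$ distinct vertices.
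\end{theorem}

The proofs apply to a general class of dynamic programs (Theorem~\ref{thm:circuit}). Another example is the search for the best \emph{distinct} strings of a weighted automaton or grammar, which arises in speech recognition~\cite{MR02}. The weight of a word is the least weight of a derivation of it.

\begin{theorem}\label{thm:grammar}
Let $\eps\in(0,1]$. Given a length $k$ and a weighted context-free grammar of size $m$ in Chomsky normal form, its distinct words of length $k$ can be enumerated by non-decreasing weight with preprocessing time $(km)^{O(1/\eps^2)}$ and delay $m^\eps\poly(k)$. The same holds for weighted nondeterministic automata without empty transitions.
\end{theorem}

\section{Technical Overview}

By a doubling argument it suffices to compute the $t$ lightest solutions, where $t$ is at least a fixed power of $m$.

\paragraph{Covering the lightest solutions.}
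Consider one of these solutions together with its lightest witness. Cut the witness into two or three pieces. The \emph{rank} of a piece is its position in the sorted list of all partial solutions that could replace it. Replacing pieces by lighter ones produces distinct lighter solutions, so the product of the ranks is at most $t$. We show that some cut has all its ranks at most $\sqrt t$. Sorted lists of length $\sqrt t$ are cheap to compute, even at a cost of $\poly(m)$ per element.

Combining these lists gives $\tOh(1)$ min-plus products that together contain the $t$ lightest solutions. Each product has inner dimension $O(m)$, has $O(mt^{2/3})$ rows and columns, and has $O(m^2t)$ entries. Ranks take over the role that numbers of extensions play in~\cite{BFW26}. Unlike those numbers, they do not depend on the heavier solutions.

\paragraph{Searching a product.}
A product with $m^2t$ entries is too large to write down. For general weights we build a data structure that is smaller than the product by a factor $m^2$ and returns any entry in time $m^\eps$. The minimum over a dyadic rectangle is an entry of a slightly larger product. A best-first search therefore finds the $t$ lightest entries with $\tOh(t)$ queries.

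For output weights, the positions below a weight threshold form a staircase. We split it into rectangles and apply output-sensitive matrix multiplication to each.

\paragraph{The data structure.}
We first treat integer products. We index many small products by strings so that every entry has the form $\alpha\beta-\gamma$. Here $\alpha$, $\beta$ and $\gamma$ are sums of functions that each ignore many positions of the string. Functions that ignore a common set of positions can be added up in advance in one small table.

For min-plus products, the outcome of comparing two witnesses is a matrix of low rank, apart from few exceptional entries. With $O(\log m)$ integer queries we pass from one witness to another that has at most half as many lighter competitors.

\section{Preliminaries}

We work on a RAM whose words can hold a memory address. Adding, subtracting or comparing two weights takes unit time. Constants in $O$-notation may depend on $\eps$. Logarithms have base $2$, and $\mathbf 1[\cdot]$ is the indicator of a condition. The min-plus product is $(A\star B)[i,j]=\min_v(A[i,v]+B[v,j])$.

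\begin{definition}
Let $I$ be a set of $k$ variables. A \emph{circuit} is a directed acyclic graph of gates, all reachable from one output gate. Each gate $g$ has a \emph{scope} $I_g\subseteq I$. It computes a function $f_g$ from tuples indexed by $I_g$ to $\R\cup\{\infty\}$. There are four kinds of gates.
\begin{itemize}
\item A \emph{constant} has empty scope and a real value.
\item A \emph{literal} $(i,v,c)$ has scope $\{i\}$. It maps $v$ to the real number $c$ and all other values to $\infty$.
\item A \emph{min gate} has two children, both with the same scope as the gate, and computes their pointwise minimum.
\item A \emph{sum gate} has two children whose scopes partition its scope, and computes their sum.
\end{itemize}
The output gate has scope $I$, and we call its function $F$. The \emph{solutions} are the tuples on which $F$ is finite. The circuit has \emph{output weights} if all constants are zero and the number $c$ of a literal depends only on $(i,v)$.
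\end{definition}

We write $s$ for the number of gates and $p$ for the number of distinct scopes. There are at most $s^k$ solutions. The $\tOh$-notation hides polylogarithmic factors and, for circuits, factors polynomial in $k$ and $p$.

\paragraph{Breaking ties.}
Number the values that occur in literals. Append to every weight a vector in $\mathbb Z^I$. For a literal $(i,v,c)$ this vector holds the number of $v$ in coordinate $i$ and is zero elsewhere, and for a constant it is zero. We add these extended weights coordinatewise and compare them lexicographically, at a cost of $O(k)$ per operation. This refines the original order and preserves output weights. Now distinct tuples never receive the same finite value at a gate. We assume this throughout.

For a function $f$ with distinct finite values, the \emph{rank} of $\tup x$ is its position in the sorted list of tuples with finite value. We write $\Top_t(f)$ for the first $t$ elements of this list together with their values, or for the whole list if it is shorter.

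\begin{lemma}\label{lem:merge}
Let $f,f_1,\dots,f_r$ be functions, each with distinct finite values, such that $f_j\ge f$ for all $j$. Suppose that every $\tup x$ in $\Top_t(f)$ has $f_j(\tup x)=f(\tup x)$ for some $j$. Then $\Top_t(f)$ is obtained by merging the lists $\Top_t(f_j)$, keeping the least value of each tuple, and truncating to $t$ elements.
\end{lemma}
\begin{proof}
Let $\tup x$ be in $\Top_t(f)$ with $f_j(\tup x)=f(\tup x)$. Every tuple lighter than $\tup x$ under $f_j$ is also lighter under $f$. So $\tup x$ occurs in $\Top_t(f_j)$ with its correct value. A tuple outside $\Top_t(f)$ can only occur with a value at least its $f$-value, and this exceeds all values in $\Top_t(f)$.
\end{proof}

\section{A Data Structure for Thin Integer Products}

This section proves the variant of the result of~\cite{AV26} that we need. The underlying identity is in the spirit of Pan's trilinear aggregation~\cite{Pan78} and of the subset constructions of Cohn, Kleinberg, Szegedy and Umans~\cite{CKSU05}.

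\begin{theorem}\label{thm:integer}
There is an absolute constant $C_1$ with the following property. Let $\eps\in(0,1]$ and $N\ge D^{C_1/\eps^2}$. Given $A\in\{0,1\}^{N\times D}$ and $B\in\{0,1\}^{D\times N}$, we can deterministically build in time $O(N^2/D)$ a data structure that returns any entry of $AB$ in time $O(D^\eps)$.
\end{theorem}

We use two standard facts, the Gilbert--Varshamov bound and Yates' algorithm.

\begin{lemma}\label{lem:sets}
For every sufficiently large multiple $L$ of $8$, we can compute in time $O(4^L)$ a family of $2^{L/8}$ subsets of $[L]$ of size $L/2$, such that any two distinct members satisfy $|S\setminus S'|\ge L/8$.
\end{lemma}
\begin{proof}
Choose the sets greedily. Each chosen set excludes the sets at Hamming distance less than $L/4$ from it, of which there are at most $2^{0.82L}$. There are at least $2^L/(L+1)$ candidates. So at least $2^{0.18L}/(L+1)\ge2^{L/8}$ sets can be chosen.
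\end{proof}

Let $\Sigma=\{0,\dots,q-1\}$. A function on $\Sigma^L$ \emph{ignores} a set $J$ of coordinates if its value does not depend on them. We then store it as a \emph{table} with $q^{L-|J|}$ entries.

\begin{lemma}\label{lem:yates}
Suppose that integer functions on $\Sigma^L$ are given by tables of total size $S$, where each function may ignore a different set of coordinates. Their sum can be tabulated in time $O(L(S+q^L))$.
\end{lemma}
\begin{proof}
The constant function $1$ and the indicators of $1,\dots,q-1$ form a basis of the integer functions on $\Sigma$. Converting between values and coefficients takes $q-1$ additions or subtractions. On $\Sigma^L$ use the product basis and convert one coordinate at a time. A function that ignores $J$ involves only basis elements that are constant in the coordinates $J$. So its coefficients can be computed in time $O(L)$ per table entry. Add all coefficients into one array of size $q^L$ and convert back.
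\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:integer}]
If $D$ is below a constant depending on $\eps$, we answer queries directly. Otherwise set
\[
r=\lceil 8/\eps\rceil,\qquad \sigma=3r,\qquad q=2^\sigma.
\]
By padding with zeros we may assume $D=2^{r\lambda}$ for an integer $\lambda$. This increases $D$ by at most a constant factor. Put
\[
a=8r\lambda,\qquad b=8\sigma a,\qquad K=q^a=D^{8\sigma},\qquad M=q^{a+b}=K^{1+8\sigma}.
\]
Since $M=D^{O(1/\eps^2)}$, a suitable choice of $C_1$ ensures $N\ge M$.

Split $AB$ into square blocks of side $q^{b/2}$ and collect the blocks into groups of $K$, padding where necessary. A group has $M$ entries, and there are $O(N^2/M)$ groups. It suffices to preprocess one group in time $O(M/D)$.

\paragraph{The identity.}
Index the $K$ products of the group as $A_yB_y$ with $y\in\Sigma^a$. We have $2^{a/8}=D$ and $2^{b/8}=K$. So Lemma~\ref{lem:sets} gives a set $S_v\subseteq[a]$ for each $v\in[D]$ and a set $T_y\subseteq[b]$ for each $y\in\Sigma^a$.

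Index the rows of $A_y$ by $\Sigma^{T_y}$ and the columns of $B_y$ by $\Sigma^{[b]\setminus T_y}$. An entry of $A_yB_y$ then corresponds to a string $z\in\Sigma^b$, and we denote it by $P(y,z)$. For $u\in\Sigma^a$ and $v\in[D]$ define the following functions on $\Sigma^a\times\Sigma^b$:
\begin{align*}
\alpha_{u,v}(y,z)&=\mathbf 1[y\text{ and }u\text{ agree on }S_v]\cdot A_u[z_{T_u},v],\\
\beta_{u,v}(y,z)&=\mathbf 1[y\text{ and }u\text{ agree on }[a]\setminus S_v]\cdot B_u[v,z_{[b]\setminus T_u}].
\end{align*}
Let $\alpha_v=\sum_u\alpha_{u,v}$ and $\beta_v=\sum_u\beta_{u,v}$. The product $\alpha_{u,v}\beta_{u,v}$ vanishes unless $y=u$, and hence $P=\sum_{u,v}\alpha_{u,v}\beta_{u,v}$. Expanding gives
\begin{equation}\label{eq:identity}
P=\Big(\sum_v\alpha_v\Big)\Big(\sum_v\beta_v\Big)-\Big(\sum_{v\ne v'}\alpha_v\beta_{v'}+\sum_v\sum_{u\ne u'}\alpha_{u,v}\beta_{u',v}\Big).
\end{equation}
We will store each of the three sums in parentheses.

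\paragraph{The summands have small tables.}
The next table lists the coordinates that each function ignores. The last two columns are upper bounds.
\[
\begin{array}{l|l|l|l}
\text{function}&\text{ignored coordinates}&\text{number}&\text{table size}\\\hline
\alpha_{u,v},\ \beta_{u,v}&\text{half of }y\text{ and half of }z&2DK&\sqrt M\\
\alpha_v,\ \beta_v&\text{half of }y&2D&M/D^{4\sigma}\\
\alpha_v\beta_{v'}\quad(v\ne v')&S_{v'}\setminus S_v\text{ in }y&D^2&M/D^{\sigma}\\
\alpha_{u,v}\beta_{u',v}\quad(u\ne u')&T_{u'}\setminus T_u\text{ in }z&DK^2&M/K^{\sigma}
\end{array}
\]
As $\sigma\ge24$ and $\sqrt M\ge K^{4\sigma}$, all these tables together have size $O(M/D^2)$. The first row is read from the input. The second row is computed by Lemma~\ref{lem:yates}, applied to the coordinates that the function does not ignore. The other rows consist of entrywise products of tables computed before. Since $a+b=O(\log D)$, all of this takes time $O(M\log D/D^2)$.

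\paragraph{Merging the tables.}
Cut the coordinates of $y$ and those of $z$ into segments of length $8\lambda$. There are $r(1+8\sigma)=O(1)$ segments. Let $\mathcal J$ be the family of all sets of $\lambda$ coordinates that lie within one segment. Then
\[
|\mathcal J|=O(2^{8\lambda})=O(D^{8/r})=O(D^\eps).
\]
Every summand in \eqref{eq:identity} ignores at least an eighth of $y$ or at least an eighth of $z$. So it ignores at least an eighth of some segment, and thus some $J\in\mathcal J$. Assign the summand to one such $J$.

For each of the three sums and each $J$, add up the assigned summands by Lemma~\ref{lem:yates}. The result is a table of size $M/q^\lambda=M/D^3$. All these tables are built in time
\[
O\big(\log D\cdot(M/D^2+|\mathcal J|\,M/D^3)\big)=O(M/D).
\]
The time $O(4^b)$ for Lemma~\ref{lem:sets} is within this bound. All integers involved have $O(\log M)$ bits.

To answer a query, determine its group and its index $(y,z)$. Then evaluate \eqref{eq:identity} with $3|\mathcal J|$ table lookups.
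\end{proof}

\section{From Integer Products to Min-Plus Products}

We combine Fredman's rearrangement of comparisons~\cite{Fredman76} with Matou\v sek's bucketing~\cite{Matousek91}. Chan, Vassilevska Williams and Xu~\cite{CVX22} used Fredman's trick in a related reduction from real min-plus products to sparse triangle problems. Our search for the lightest witness uses averaging to stay deterministic.

\begin{lemma}\label{lem:minplus}
For $\eps\in(0,1]$ and $d\ge2$ there is $N=d^{O(1/\eps^2)}$ with the following property. Given an $x\times d$ matrix $A$ and a $d\times z$ matrix $B$ whose entries are weights or $\infty$, we can build in time $O((x+N)(z+N)/d^2)$ a data structure that returns any entry of $A\star B$ in time $O(d^\eps)$.
\end{lemma}
\begin{proof}
Let $D=d^{12}$. Choose $N\ge D^2$ large enough for Theorem~\ref{thm:integer} with parameter $\eps/24$. By cutting the product into blocks we may assume $x=z=N$.

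Replace a finite entry $c$ by the triple $(0,c,0)$ and an infinite entry by $(1,0,0)$. Add $(0,0,v)$ to column $v$ of $A$, and compare triples lexicographically. For every position $(i,j)$, the $d$ sums $c_v=A[i,v]+B[v,j]$ are now distinct. It suffices to find the index $v$ of the least one.

\paragraph{Comparison matrices.}
For $u\ne v$ we have
\[
c_u<c_v\iff A[i,u]-A[i,v]<B[v,j]-B[u,j].
\]
For each ordered pair $(u,v)$, sort the $N$ left-hand sides together with the $N$ right-hand sides. Cut the sorted list into at most $d^5$ consecutive buckets of size at most $\lceil2N/d^5\rceil$. Call $(i,j)$ \emph{exceptional} if row $i$ and column $j$ share a bucket for some pair $(u,v)$. There are $O(N^2/d^3)$ exceptional positions. We compute each of them directly in time $O(d)$ and store the results in a search tree. Since $\log N=O(\log d)$, these steps take time $O(N^2/d^2)$.

Let $L_{uv}[i,j]$ be $1$ if the bucket of $i$ precedes the bucket of $j$ for the pair $(u,v)$, and $0$ otherwise. Put $L_{vv}=0$. At a position that is not exceptional we have $L_{uv}[i,j]=\mathbf 1[c_u<c_v]$. Grouping the rows by bucket writes $L_{uv}$ as a sum of at most $d^5$ outer products of $0/1$ vectors.

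Arrange $[d]$ as the leaves of a balanced binary tree, and identify each tree node with its set $U$ of leaves. For every $v$ and $U$ define
\[
X_{v,U}=\sum_{u\in U}L_{uv},\qquad Y_{v,U}=\sum_{u\in U}\sum_{u'\in[d]}L_{uv}\circ L_{u'u},
\]
where $\circ$ is the entrywise product. Each of these $O(d^2)$ matrices is an explicit product of two $0/1$ matrices with inner dimension at most $d^2\cdot d^{10}=D$. We preprocess all of them by Theorem~\ref{thm:integer}. This takes time $O(d^2(ND+N^2/D))=O(N^2/d^2)$.

\paragraph{Queries.}
If $(i,j)$ is exceptional, we look it up. Otherwise let $\rho(v)$ be the number of $u$ with $c_u<c_v$. Then $X_{v,U}[i,j]$ counts the indices $u\in U$ with $c_u<c_v$, and $Y_{v,U}[i,j]$ is the sum of $\rho(u)$ over these indices.

Start with any $v$. If $X_{v,[d]}[i,j]=0$, then $v$ is the answer. Otherwise the lighter indices have $\rho$-values $0,\dots,\rho(v)-1$, so at the root $U=[d]$ we have $Y/X=(\rho(v)-1)/2$. Both $X$ and $Y$ are additive over the two children of a node. Hence some child has $X>0$ and a ratio $Y/X$ no larger than that of its parent. By descending in this way we reach a leaf $u$ with $\rho(u)\le(\rho(v)-1)/2$. Replace $v$ by $u$ and repeat.

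There are $O(\log d)$ descents, each with $O(\log d)$ integer queries. The total time is $O(D^{\eps/24}\log^2d)=O(d^\eps)$.
\end{proof}

\section{Finding the Lightest Entries of a Product}

We begin with general weights.

\begin{lemma}\label{lem:search}
Let $A$, $B$ and $N$ be as in Lemma~\ref{lem:minplus}, and suppose that the finite entries of $A\star B$ are distinct. The $t$ smallest finite entries, or all of them if there are fewer, can be found in time
\[
\tOh\big(d(x+z)+(x+N)(z+N)/d^2+t\,d^\eps\big).
\]
\end{lemma}
\begin{proof}
Pad $x$ and $z$ to powers of two with infinite entries. For a dyadic interval $R$ of rows let $A'[R,v]=\min_{i\in R}A[i,v]$. Define $B'[v,Q]$ in the same way for a dyadic interval $Q$ of columns. The matrix $A'$ has fewer than $2x$ rows, and $B'$ has fewer than $2z$ columns. Both are computed in time $O(d(x+z))$, and
\[
(A'\star B')[R,Q]=\min_{i\in R,\ j\in Q}(A\star B)[i,j].
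\]
Preprocess $A'\star B'$ by Lemma~\ref{lem:minplus}.

Keep a heap of disjoint dyadic rectangles, each keyed by its minimum. Initially the heap holds the whole matrix. Repeatedly remove the rectangle of least key. If it is a single entry, report it. Otherwise halve it and insert both halves. Stop after $t$ reports or when no finite key remains.

The heap covers all unreported entries, so entries are reported in increasing order. The minimum of every removed rectangle is eventually reported. Each entry lies in $O(\log(xz))$ removed rectangles. Hence we make $\tOh(t)$ queries.
\end{proof}

For output weights we use output-sensitive matrix multiplication. Let $\alfa=0.17227$. The following bound is proved in~\cite[Section~4]{BFW26}, by combining the algorithms of Coppersmith~\cite{Coppersmith82} and of Abboud, Bringmann, Fischer and K\"unnemann~\cite{ABFK24}.

\begin{lemma}[\cite{BFW26}]\label{lem:sparse}
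The product of an $x\times d$ and a $d\times z$ matrix with entries in $\{0,1\}$ can be computed deterministically in time $\tOh\big(d(x+z)+e+d\,e^{1-\alfa}(x+z)^{\alfa}\big)$, where $e$ is the number of its non-zero entries.
\end{lemma}

We show that the same bound holds for finding the lightest non-zero entries.

\begin{lemma}\label{lem:staircase}
Let $A\in\{0,1\}^{x\times d}$ and $B\in\{0,1\}^{d\times z}$. Give position $(i,j)$ the weight $a_i+b_j$, and suppose that these weights are distinct. The $t$ lightest non-zero positions of $AB$, or all of them if there are fewer, can be found in time
\begin{equation}\label{eq:budget}
\tOh\big(d(x+z)+t+d\,t^{1-\alfa}(x+z)^{\alfa}\big).
\end{equation}
\end{lemma}
\begin{proof}
Sort the rows and the columns by weight. For $0\le\theta\le xz$, the $\theta$ lightest positions form a staircase: row $i$ contributes its first $\ell_i$ columns, where $\ell_1\ge\dots\ge\ell_x$. The $\theta$-th smallest sum $a_i+b_j$ can be selected deterministically in time $\tOh(x+z)$~\cite{FJ82}. Binary search then gives all $\ell_i$.

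Split the staircase into rectangles as follows. Let $i$ be the middle row and remove the rectangle $[i]\times[\ell_i]$. Two staircases remain. One lies in the rows before $i$ and the columns after $\ell_i$. The other lies in the rows after $i$ and the columns up to $\ell_i$. They share no rows and no columns, and we recurse on both. Every row and every column thus lies in $O(\log x)$ rectangles.

Apply Lemma~\ref{lem:sparse} to each rectangle $R$. Say that it has $x_R$ rows, $z_R$ columns and $e_R$ non-zeros. We have $\sum_R(x_R+z_R)=\tOh(x+z)$, and H\"older's inequality gives
\[
\sum_Re_R^{1-\alfa}(x_R+z_R)^{\alfa}\le\Big(\sum_Re_R\Big)^{1-\alfa}\Big(\sum_R(x_R+z_R)\Big)^{\alfa}.
\]
So if the staircase has at most $t$ non-zeros, we list them within time \eqref{eq:budget}. We abort the run for $\theta$ when it exceeds this budget. An aborted run shows that its staircase has more than $t$ non-zeros.

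If the run for $\theta=xz$ finishes, it lists all non-zeros. Otherwise perform a binary search that maintains a lower value whose run finishes and an upper value whose run aborts, starting from $0$ and $xz$. It ends with two consecutive values $\theta$ and $\theta+1$. Their staircases differ in one position, so the run for $\theta$ lists at least $t$ non-zeros. In both cases we sort the list and truncate it to $t$ elements.
\end{proof}

\section{From Products to Circuits}

We now show that the lightest solutions of a circuit lie in a few thin products.

\begin{lemma}[Covering]\label{lem:cover}
Given a circuit with $s$ gates and a number $t$, we can compute in time $\tOh(s^2t^{2/3})$ a collection of $\tOh(1)$ matrix pairs $(A,B)$ with the following properties.
\begin{enumerate}
\item[(i)] $A$ is $x\times d$ and $B$ is $d\times z$, where $d=\Theta(s)$, $x+z=O(st^{2/3})$ and $xz=O(s^2t)$.
\item[(ii)] The rows of $A$ are indexed by distinct tuples on some set $J\subseteq I$, and the columns of $B$ by distinct tuples on $I\setminus J$. The finite entries of $A\star B$ are distinct, and $(A\star B)[\tup y,\tup z]\ge F(\tup y,\tup z)$ for all rows $\tup y$ and columns $\tup z$.
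\item[(iii)] Every solution in $\Top_t(F)$ is a position of some product at which equality holds in (ii).
\item[(iv)] If the circuit has output weights, every finite entry in row $\tup y$ of $A$ equals the sum of the weights of the values in $\tup y$. The same holds for the columns of $B$.
\end{enumerate}
\end{lemma}
\begin{proof}
We may assume that the output gate is a min gate or a sum gate, by adding the constant $0$ to it if necessary.

\paragraph{Outside functions.}
For each gate $g$ we define a function $h_g$ on the tuples indexed by $I\setminus I_g$. At the output gate it is the constant $0$. At any other gate it is the pointwise minimum of one term for each parent $g'$ of $g$. The term is $h_{g'}$ if $g'$ is a min gate. It is $h_{g'}+f_{g''}$ if $g'$ is a sum gate whose other child is $g''$.

For either kind of term, adding $f_g$ gives a function that is at least $h_{g'}+f_{g'}$. By induction from the output gate,
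\begin{equation}\label{eq:outside}
h_g+f_g\ge F\qquad\text{for every gate }g.
\end{equation}
All functions $h_g$ are computed by $O(s)$ further gates. We add these gates for the purpose of evaluation and call the result the extended circuit.

A \emph{split} is a triple of functions of one of the following forms, taken in any order:
\begin{itemize}
\item $(h_g,f_c,f_{c'})$, where $g$ is an original sum gate with children $c$ and $c'$;
\item $(h_g,f_c,0)$, where $g$ is an original min gate, $c$ is a child of $g$, and $0$ has empty scope.
\end{itemize}
There are at most $12s$ splits. The three scopes of a split partition $I$. We call this ordered partition its \emph{type}. There are $O(p^2)$ types. By \eqref{eq:outside}, the three functions of a split add up to at least $F$.

\begin{claim}
For every $\tup x$ in $\Top_t(F)$ there is a split whose functions add up to $F(\tup x)$ at $\tup x$, and for which the ranks of the three parts of $\tup x$ satisfy $\sqrt t\ge r_1\ge r_2\ge r_3$ and $r_1r_2r_3\le t$.
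\end{claim}

To prove the claim, consider any functions of the extended circuit whose scopes partition $I$, whose sum is at least $F$ everywhere, and whose sum equals $F$ at $\tup x$. Replace each part of $\tup x$ by a tuple of at most the same rank. Every tuple obtained in this way is a solution of weight at most $F(\tup x)$. There are at most $t$ such solutions. Hence
\begin{equation}\label{eq:ranks}
\text{the product of the ranks of the parts of }\tup x\text{ is at most }t.
\end{equation}

Call a gate $g$ \emph{tight} if \eqref{eq:outside} is an equality at $\tup x$. For a tight gate, call the rank of $\tup x_{I_g}$ under $f_g$ its \emph{inside rank}. Call the rank of the remaining part under $h_g$ its \emph{outside rank}. We walk down the original circuit and visit only tight gates of outside rank at most $\sqrt t$. The output gate is such a gate.

At a min gate $g$, let the \emph{active child} be a child that attains the minimum at $\tup x$. At a sum gate both children are active. The definition of $h_c$ gives $h_c+f_c\le h_g+f_g$ at $\tup x$ for every active child $c$, so $c$ is tight.

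If an active child has inside rank greater than $\sqrt t$, then by \eqref{eq:ranks} its outside rank is less than $\sqrt t$. In this case we move to that child. It is not a constant or a literal, because those have inside rank $1$. The walk therefore stops at a min gate or a sum gate $g$ whose active children all have inside rank at most $\sqrt t$.

The split formed by $h_g$ and the active children adds up to $F(\tup x)$ at $\tup x$, and all its ranks are at most $\sqrt t$. Order it by decreasing rank. The claim follows from \eqref{eq:ranks}.

\paragraph{Short sorted lists.}
Let $\ell=\lceil2\sqrt t\rceil$. We compute $\Top_\ell$ for every gate of the extended circuit, from the bottom up. At a min gate we use Lemma~\ref{lem:merge}. At a sum gate, a pair of tuples with ranks $r$ and $r'$ has rank at least $rr'$. So it suffices to sort the $O(\ell\log\ell)$ pairs with $rr'\le\ell$. The total time is $\tOh(s\sqrt t)$.

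\paragraph{The products.}
We build one pair $(A,B)$ for every type and every triple of powers of two with
\[
2\sqrt t\ge\ell_1\ge\ell_2\ge\ell_3\ge1\qquad\text{and}\qquad\ell_1\ell_2\ell_3\le8t.
\]
Let $(\phi_1^v,\phi_2^v,\phi_3^v)$ range over the splits of that type. The rows are the tuples in $\bigcup_v\Top_{\ell_1}(\phi_1^v)$. The columns are the pairs of tuples in $\bigcup_v\Top_{\ell_2}(\phi_2^v)\times\Top_{\ell_3}(\phi_3^v)$. We remove duplicates by sorting. Set
\[
A[\tup y,v]=\phi_1^v(\tup y),\qquad B[v,(\tup z_2,\tup z_3)]=\phi_2^v(\tup z_2)+\phi_3^v(\tup z_3),
\]
and pad the inner dimension to $d=12s$ with infinite entries.

We have $x\le12s\ell_1$ and $z\le12s\ell_2\ell_3$. Moreover $\ell_2\ell_3\le(8t)^{2/3}$, because $\ell_1$ is the largest of the three numbers. This proves (i).

The inequality in (ii) holds because every split adds up to at least $F$. The finite entries are distinct because their tie-breaking vectors encode their positions. For (iii), take the split from the claim and round its three ranks up to powers of two. Property (iv) follows by induction over the extended circuit.

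One row or column is computed in time $\tOh(s)$, by evaluating all gates whose scope lies within that of the tuple. There are $O(p^2\log^3 t)$ products, so the total time is $\tOh(s^2t^{2/3})$.
\end{proof}

\begin{theorem}\label{thm:circuit}
For every $\eps\in(0,1]$, the solutions of a circuit with $s$ gates can be enumerated deterministically by non-decreasing weight with preprocessing time $\tOh(s^{O(1/\eps^2)})$ and delay $\tOh(s^\eps)$. If the circuit has output weights, preprocessing time $\tOh(s^{20.42})$ and delay $\tOh(1)$ suffice.
\end{theorem}
\begin{proof}
We first compute $\Top_t(F)$ for any $t$ above a threshold $t_0$. Apply Lemma~\ref{lem:cover}. View each product as a function on tuples that is infinite outside its positions. By properties (ii) and (iii) and Lemma~\ref{lem:merge}, it suffices to find the $t$ smallest finite entries of each product.

For general weights use Lemma~\ref{lem:search} and set $t_0=\max\{s^6,N^3\}=s^{O(1/\eps^2)}$. By property (i), the total time for $t\ge t_0$ is
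\[
\tOh\big(s^2t^{2/3}+t+Nt^{2/3}+N^2+ts^\eps\big)=\tOh(ts^\eps).
\]

For output weights, replace the finite entries of $A$ and $B$ by $1$ and the infinite entries by $0$. By property (iv), a position of $A\star B$ is finite exactly if it is non-zero in the new product, and then its value is a row weight plus a column weight. These sums are distinct by tie-breaking. Lemma~\ref{lem:staircase} gives total time
\[
\tOh\big(s^2t^{2/3}+t+s^{1+\alfa}t^{1-\alfa/3}\big).
\]
This is $\tOh(t)$ for $t\ge t_0=\lceil s^{20.42}\rceil$, since $3+3/\alfa<20.42$.

In both cases we compute $\Top_t(F)$ in time $t\Delta$, where $\Delta$ is the claimed delay. We only need values $t\le 2\max\{t_0,s^k\}$, so factors $\log t$ are absorbed in $\Delta$.

In the preprocessing phase compute $\Top_{t_0}(F)$. Whenever a list $\Top_t(F)$ has been computed, print the elements that have not been printed before. If the list has fewer than $t$ elements, stop afterwards. Otherwise at least $t/2$ of its elements are new. After printing each of them, perform $4\Delta$ steps of the computation of $\Top_{2t}(F)$. The next list is then complete when it is needed.
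\end{proof}

\section{From Circuits to Trees, Hypergraphs and Grammars}

It remains to express each problem by a small circuit with few scopes. If a construction finds that there are no solutions, we stop at once.

\begin{proof}[Proof of Theorems~\ref{thm:general} and~\ref{thm:output}]
Root $H$ at any node and process its nodes from the bottom up. For $v\in V_i$, let $\iota_v$ be the literal $(i,v,w_i(v))$ if $i\in I$, and the constant $w_i(v)$ otherwise. Delete $v$ if for some child $j$ of $i$ it has no remaining neighbor in $V_j$. For each remaining $v$ build a gate for
\[
g_v=\iota_v+\sum_{j\text{ child of }i}\ \min_{u\in V_j\text{ adjacent to }v}\big(w_{ij}(v,u)+g_u\big),
\]
adding the children in a fixed order. The output is the minimum of $g_v$ over the part of the root. Discard all gates that are not reachable from it.

By induction, $g_v$ maps a tuple to the least weight of a copy of the subtree below $i$ that uses $v$ and extends the tuple. So the circuit computes $w$. It has $O(m)$ gates. The scope of a gate does not depend on the choice of host vertices, so there are $O(k)$ scopes. If the instance has output weights, then so does the circuit. Apply Theorem~\ref{thm:circuit}, with $\eps/2$ in place of $\eps$ to absorb the logarithmic factors.
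\end{proof}

For hypergraphs we use the PANDA algorithm in the following form; compare~\cite[Section~7]{BFW26}.

\begin{lemma}[\cite{KNS17}]\label{lem:panda}
Fix a hypergraph $H$. In time $\tOh(m^{\subw(H)})$ one can compute $O(1)$ tree decompositions of $H$, each with a relation on every bag, with the following property. A tuple is a copy of $H$ if and only if, for one of the decompositions, its projection to every bag lies in the relation of that bag.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:hyper}]
We turn each decomposition from Lemma~\ref{lem:panda} into a tree instance.
\begin{itemize}
\item Every bag becomes a node, whose vertices are the tuples of its relation.
\item Between two adjacent bags insert a node whose vertices are the projections of their tuples to the intersection of the bags. Join each tuple to its projection.
\item For each $i\in I$ attach an output leaf with vertex set $V_i$ to one bag containing $i$. Join each tuple of that bag to its value at $i$.
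\end{itemize}
The bags containing a given node of $H$ form a connected subtree. So the copies of the new tree correspond to the copies of $H$ covered by this decomposition.

Put $w_i$ on the new leaf for each $i\in I$. Assign every other node and every edge of $H$ to one bag containing it, and add its weight to the tuples of that bag. Tuples for which an assigned edge is missing from $G$ lie in no copy and can be deleted. Corresponding copies now have equal weight, and output weights remain output weights.

Build the circuits of these tree instances as above and take their minimum. The result computes $w$. It has $\tOh(m^{\subw(H)})$ gates and $O(1)$ scopes. Apply Theorem~\ref{thm:circuit} with parameter $\eps/(2\subw(H))$.

For the uncolored problem, deterministic color coding~\cite{AYZ95} gives in time $\tOh(m)$ a family of $O(\log m)$ partitions of the vertices, such that every uncolored copy respects one of them. Take the minimum of the circuits for these partitions. This increases the size by a logarithmic factor and leaves $O(1)$ scopes.
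\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:grammar}]
The variables are the $k$ positions of the word. Create a gate $g_{X,J}$ for every nonterminal $X$ and every interval $J\subseteq[k]$ such that $X$ derives a word of length $|J|$.

For $J=\{i\}$, this gate is the minimum of the literals $(i,a,c)$ over all rules $X\to a$ of weight $c$. For longer $J$, it is the minimum of $c+g_{Y,J'}+g_{Z,J''}$. Here the minimum is over all rules $X\to YZ$ of weight $c$, and over all ways to cut $J$ into a prefix $J'$ and a suffix $J''$ for which both gates exist. The output is the gate for the start symbol and $J=[k]$.

The circuit has $O(k^3m)$ gates and $O(k^2)$ scopes, so Theorem~\ref{thm:circuit} with parameter $\eps/2$ applies. An automaton without empty transitions is a grammar of this form, after a linear-size conversion.
\end{proof}

\section{A Reduction from Minimum-Weight Cliques}

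We adapt the clique reduction of~\cite{BFW26} to weights.

\begin{proof}[Proof of Proposition~\ref{prp:clique}]
Let $h=\lceil2/\delta\rceil$, $\ell=\lceil c(h+1)\rceil$ and $k=h+\ell$. By copying the vertex set, we may assume that the graph is $k$-partite with parts of size $n$.

Build an instance of the projected $\ell$-star. The center part consists of the $h$-cliques in the first $h$ parts, each weighted by the sum of its edges. The leaf parts are the other $\ell$ parts. Join an $h$-clique to every leaf vertex that is adjacent to all its members. Give this edge the total weight of the $h$ corresponding edges.

The instance has size $m=O(n^{h+1})$ and at most $n^\ell$ solutions. Since $(h+1)\delta\ge2$, enumerating them with their weights takes time
\[
O\big(n^{c(h+1)}+n^{\ell}\cdot n^{(h+1)(1-\delta)}\big)=O(n^{\ell+h-1}).
\]
For each solution that is an $\ell$-clique, add the weight of its own edges to its reported weight. The least of these sums is the minimum weight of a $k$-clique.
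\end{proof}

\end{document}
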